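\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\newcommand{\Pin}{P_{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Optimal constants in interior approximation]{Optimal constants in the smooth interior approximation of sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded set of finite perimeter, and let $\Pin(\Omega)$ be the least limit of the perimeters of smooth sets $E_k\Subset\Omega$ converging to $\Omega$ in $L^1$. Gui, Hu and Li showed that $\Pin(\Omega)-P(\Omega)$ is comparable to $\Hn(\partial\Omega\cap\Omega^1)$, with unspecified dimensional constants. We identify this difference as the De Giorgi measure of $\partial\Omega\cap\Omega^1$, and we prove
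\[
\Hn(\partial\Omega\cap\Omega^1)\le \Pin(\Omega)-P(\Omega)\le \frac{n\omega_n}{\omega_{n-1}}\,\Hn(\partial\Omega\cap\Omega^1).
\]
The constant on the right is attained in every dimension. The constant $1$ on the left is the largest one valid in all dimensions. In a fixed dimension the best lower constant is that of a trace inequality; it equals $2$ in the plane, is less than $2$ for $n\ge3$, and tends to $1$. The main step is the Meyers--Ziemer trace inequality with its optimal dimension-free constant, which we prove by mean curvature flow and Gaussian isoperimetry.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded set of finite perimeter. We write $\Omega^\alpha$ for the set of points where $\Omega$ has density $\alpha$, and $\omega_k$ for the volume of the unit ball of $\R^k$. A \emph{smooth set} is a bounded open set with smooth boundary. The notation $E\Subset\Omega$ means that $\overline E$ is a compact subset of the topological interior of $\Omega$. Put
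\[
\Pin(\Omega):=\inf\Big\{\liminf_{k\to\infty}P(E_k):\ E_k\Subset\Omega\text{ smooth},\ E_k\to\Omega\text{ in }L^1\Big\},
\qquad \Gamma_\Omega:=\partial\Omega\cap\Omega^1,
\]
with $\inf\emptyset=\infty$. A finite infimum is attained, by a diagonal argument. The set $\Gamma_\Omega$ consists of the cracks of $\Omega$. The perimeter does not see them, but the sets $E_k$ have to go around them.

\begin{example}
Let $\Omega=B_1\setminus K$, where $K\subset B_1$ is compact and $|K|=0$. Then $P(\Omega)=P(B_1)$ and $\Gamma_\Omega=K$. If $K$ is a flat disc, both of its sides must be covered, and the extra perimeter is $2\Hn(K)$. If $K$ is a Cantor set, it has no sides, and it is not clear what should replace the factor $2$.
\end{example}

\begin{question}\label{q}
What is the value of $\Pin(\Omega)-P(\Omega)$? How small and how large can it be in comparison with $\Hn(\Gamma_\Omega)$?
\end{question}

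\subsection{Previous results}
The equality $\Pin(\Omega)=P(\Omega)$ was proved by Chen, Torres and Ziemer \cite{CTZ} under a uniform exterior density condition, and by Schmidt \cite{Sch15} when $\Hn(\partial\Omega)=P(\Omega)$. Chen, Li and Torres \cite{CLT} characterized the finiteness of $\Pin(\Omega)$. Our starting point is the following theorem, which contains these statements.

\begin{theorem}[Gui--Hu--Li {\cite[Theorems 1.6 and 1.7]{GHL}}]\label{ghl}
There are positive dimensional constants $C_1(n)$ and $C_2(n)$ such that
\[
P(\Omega)+C_2(n)\Hn(\Gamma_\Omega)\le\Pin(\Omega)\le P(\Omega)+C_1(n)\Hn(\Gamma_\Omega).
\]
\end{theorem}

These constants come from covering arguments. In particular, $C_2(n)$ contains the reciprocal of Besicovitch's constant, which grows exponentially with $n$. The recent paper \cite{CCLPS} treats a different problem, approximation relative to a container with $\Hn(\partial\Omega\setminus\partial^*\Omega)=0$.

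Two older subjects are also relevant. The first is the thin obstacle problem for minimal surfaces, for which De Giorgi introduced the measure
\[
\sigma(A):=\sup_{\eps>0}\sigma_\eps(A),\qquad
\sigma_\eps(A):=\inf\big\{P(G)+\eps^{-1}|G|:\ G\supset A\text{ open}\big\};
\]
see \cite{DCP}, and \cite{CDLP,KKST} for later developments. It is known that $\sigma$ is comparable to $\Hn$, and that $\sigma=2\Hn$ on rectifiable sets but not on all sets \cite{DCP,Hut}. A related isoperimetric inequality with the factor $2$ on rectifiable sets is in \cite{Sch23}.

The second is the inequality of Meyers and Ziemer \cite{MZ}, a consequence of Gustin's boxing inequality \cite{Gus}: if $\mu(B_r(x))\le\omega_{n-1}r^{n-1}$ for all balls, then
\begin{equation}\label{MZ}
\int|f|\,d\mu\le C(n)\int|\nabla f|\,dx\qquad\text{for all }f\in C_c^\infty(\R^n).
\end{equation}
See \cite{PS,BMOPR} for recent extensions. We know of no earlier proof of \eqref{MZ} with a constant independent of $n$.

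\subsection{Our results}
We begin with the first half of Question \ref{q}.

\begin{theorem}\label{A}
Every bounded set $\Omega$ of finite perimeter satisfies
\[
\Pin(\Omega)=P(\Omega)+\sigma(\Gamma_\Omega).
\]
Moreover, $\liminf_kP(E_k)\ge P(\Omega)+\sigma(\Gamma_\Omega)$ for all measurable $E_k\Subset\Omega$ converging to $\Omega$ in $L^1$. If $\Gamma_\Omega$ is countably $\Hn$-rectifiable, then $\Pin(\Omega)=P(\Omega)+2\Hn(\Gamma_\Omega)$.
\end{theorem}

For the second half, let $h(A):=\omega_{n-1}(\diam A/2)^{n-1}$ be the gauge that defines $\Hn$. For a nonnegative Radon measure $\mu$, let $\Theta(\mu)\in[0,\infty]$ be the least constant such that $\mu(A)\le\Theta(\mu)h(A)$ for all compact sets $A$. Define
\[
\kappa_n:=\frac{n\omega_n}{\omega_{n-1}},\qquad
\beta_n:=\inf\Big\{\frac{P(G)}{\mu(G)}:\ G\subset\R^n\text{ bounded and open},\ \Theta(\mu)\le1,\ \mu(G)>0\Big\}.
\]
Thus $\kappa_2=\pi$, $\kappa_3=4$ and $\kappa_n\sim\sqrt{2\pi n}$. By the coarea formula, $1/\beta_n$ is the best constant in \eqref{MZ} among measures with $\Theta(\mu)\le1$.

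\begin{theorem}\label{B}
Every bounded set $\Omega$ of finite perimeter satisfies
\begin{equation}\label{two}
P(\Omega)+\beta_n\Hn(\Gamma_\Omega)\le\Pin(\Omega)\le P(\Omega)+\kappa_n\Hn(\Gamma_\Omega).
\end{equation}
Conversely, for every $\theta\in[\beta_n,\kappa_n]$ there is a bounded open set $\Omega$ of finite perimeter with $0<\Hn(\Gamma_\Omega)<\infty$ and $\Pin(\Omega)=P(\Omega)+\theta\Hn(\Gamma_\Omega)$.
\end{theorem}

So $\kappa_n$ and $\beta_n$ are the optimal constants in Theorem \ref{ghl}. Flat cracks suggest that $\beta_n=2$. This is true only in the plane.

\begin{theorem}\label{C}
We have $\beta_2=2$, and $1\le\beta_n<2$ for every $n\ge3$. Moreover, $\beta_n\le1+Cn^{-1/3}$ for an absolute constant $C$. Consequently
\[
\Pin(\Omega)\ge P(\Omega)+\Hn(\Gamma_\Omega)
\]
in every dimension, and $1$ is the largest constant with this property.
\end{theorem}

The bound $\beta_n\ge1$ is the main point of the paper. It follows from an inequality for the entropy of Colding and Minicozzi \cite{CM},
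\[
\lambda(\mu):=\sup_{y\in\R^n,\ t>0}\ (4\pi t)^{-\frac{n-1}2}\int e^{-|x-y|^2/4t}\,d\mu(x).
\]

\begin{theorem}\label{D}
For every nonnegative Radon measure $\mu$ on $\R^n$ with $\lambda(\mu)<\infty$ and every $f\in C_c^\infty(\R^n)$,
\begin{equation}\label{ent}
\int|f|\,d\mu\le\lambda(\mu)\int|\nabla f|\,dx .
\end{equation}
In particular, \eqref{MZ} holds with $C(n)=1$.
\end{theorem}

By Theorem \ref{C}, no constant smaller than $1$ works in \eqref{MZ} or \eqref{ent} in all dimensions.

\subsection*{Some more remarks}
Approximation from outside behaves in the same way.

\begin{corollary}\label{ext}
The infimum of $\liminf_kP(E_k)$ over smooth sets $E_k\Supset\Omega$ converging to $\Omega$ in $L^1$ equals $P(\Omega)+\sigma(\partial\Omega\cap\Omega^0)$.
\end{corollary}

Theorem \ref{A} is an instance of De Giorgi's principle that $\sigma$ is the price of a thin obstacle; compare the relaxation results in \cite{DCP,CDLP}. We have not been able to consult \cite{DCP,Hut} directly. We claim no novelty for Lemma \ref{sigma}, which includes the inequality $\sigma\le\kappa_n\Hn$, or for the elementary evaluation of $\beta_2$, and we include their proofs.

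We do not obtain a closed formula for $\beta_n$ when $n\ge3$, and we do not claim that the rate $n^{-1/3}$ is optimal.

\subsection{Sketch of proofs}
For Theorem \ref{A}, we construct cutoff functions that equal $1$ on most of $\Omega^1$ and have almost no variation outside $\Omega$. They separate the cost of $\Gamma_\Omega$ from that of $\partial^*\Omega$.

The examples in Theorem \ref{B} are complements of Cantor sets. At each stage, the mass of every small cube is replaced by a much smaller copy of an almost extremal measure.

For Theorem \ref{D}, we run mean curvature flow from the graph of a large multiple of $f$. Steep graphs are used in this way by Evans and Spruck \cite{ES}, and the flow is used to bound the entropy of closed hypersurfaces in \cite{BW}. Wherever the flow loses area, we place a Gaussian with that loss as its weight. The total weight is controlled by $\int|\nabla f|$. We then show that these Gaussians add up to almost $1$ or more at most points between the initial graph and the horizontal hyperplane. As the surface sweeps past such a point, there is a time at which it bisects the Gaussian measure centred there. At that time its Gaussian area is at least $1$. A forward version of Huisken's identity \cite{Hui} shows that this Gaussian area can disappear only through the loss of area.

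The upper bounds in Theorem \ref{C} come from two explicit measures: one on the boundary of a thin lens with a square root profile, and one on the rim of a thin cylinder.

\subsection*{Outline of the paper}
Section 2 lists the classical results that we use and the basic properties of $\sigma$. Section 3 contains the proofs of the theorems.

\section{Preliminaries}
For sets of finite perimeter we refer to \cite{Mag}. We use the coarea formula, lower semicontinuity and countable subadditivity of perimeter, and the relative isoperimetric inequality without comment. We also need the following facts.

\begin{itemize}
\item[(F1)] \emph{Smoothing.} Let $F$ be bounded and of finite perimeter, let $K\subset\inte F$ be compact, let $U\supset\overline F$ be open, and let $\delta>0$. There is a smooth set $E$ with $K\subset E\Subset U$, $|E\Delta F|<\delta$ and $P(E)<P(F)+\delta$. One takes a superlevel set of a mollification of $\chi_F$.

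\item[(F2)] \emph{Federer's theorem and the boxing inequality} \cite{Fed,Gus}. If $F$ is bounded and of finite perimeter, then $\partial^*F\subset F^{1/2}$, and $\Hn$-a.e.\ point lies in $F^0\cup F^{1/2}\cup F^1$. The set $F^{1/2}\cup F^1$ can be covered by open balls whose radii satisfy $\sum r_i^{n-1}\le C(n)P(F)$. In particular $\beta_n>0$.

\item[(F3)] \emph{Convexity} \cite{Schn}. A compact set of diameter at most $2r$ in $\R^m$ has volume at most $\omega_mr^m$, with equality only for a ball of radius $r$. By Cauchy's formula, the perimeter of a convex body $A\subset\R^n$ is $\kappa_n$ times the mean area of its projections on hyperplanes. Hence $P(A)\le\kappa_nh(A)$.

\item[(F4)] \emph{Hausdorff measure} \cite[2.10.18 and 2.10.48]{Fed}. If $A$ is Borel, then $\Hn(A)$ is the supremum of $\Hn(K)$ over compact $K\subset A$ of finite measure. For such $K$ and $\Hn$-a.e.\ $x\in K$,
\[
\lim_{\delta\to0}\ \sup\big\{\Hn(K\cap S)/h(S):\ x\in S,\ 0<\diam S<\delta\big\}\le1 .
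\]

\item[(F5)] \emph{Gaussian isoperimetry} \cite{Bor,ST}. Let $\gamma$ be a Gaussian probability measure whose covariance is a multiple of the identity. Among open sets with smooth boundary and $\gamma$-measure $1/2$, half-spaces minimize the integral of the density of $\gamma$ over the boundary.

\item[(F6)] \emph{Mean curvature flow of graphs} \cite{EH}. For each initial datum in $C_c^\infty(\R^n)$, the equation
\[
u_t=WH,\qquad W:=\sqrt{1+|\nabla u|^2},\qquad H:=\dv(\nabla u/W),
\]
has a smooth solution on $\R^n\times[0,\infty)$. The solution and all its derivatives are bounded on each strip $\R^n\times[0,T]$.
\end{itemize}

\begin{lemma}\label{sigma}
The set function $\sigma$ is monotone and countably subadditive, and it has the following properties.
\begin{itemize}
\item[(i)] $\sigma\le\kappa_n\Hn$.
\item[(ii)] For compact $K$, $\sigma_\eps(K)$ is the infimum of $|Df|(\R^n)+\eps^{-1}\int f$ over compactly supported $BV$ functions $f:\R^n\to[0,1]$ that equal $1$ near $K$. Smooth $f$ give the same infimum. In particular, $\sigma(K)\ge\inf\{P(G):G\supset K\text{ bounded and open}\}$.
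\item[(iii)] $\sigma(K_1\cup K_2)=\sigma(K_1)+\sigma(K_2)$ for disjoint compact sets $K_1,K_2$.
\item[(iv)] $\sigma(A)=2\Hn(A)$ for countably $\Hn$-rectifiable Borel sets $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\sigma_\eps$ is monotone and countably subadditive, hence so is $\sigma$.

(i) In the definition of $\Hn$ one may use open convex sets $A_i$ of diameter less than $\delta$. By (F3), they satisfy $P(A_i)+\eps^{-1}|A_i|\le(\kappa_n+C\delta/\eps)h(A_i)$. Sum over $i$ and let $\delta\to0$.

(ii) Mollification reduces the infimum to smooth $f$. For smooth $f$ the sets $\{f>t\}$, $0<t<1$, are bounded open neighbourhoods of $K$. The coarea formula therefore shows that the infimum is at least $\sigma_\eps(K)$, and it also gives the last assertion. For the reverse inequality, multiply $\chi_G$ by cutoff functions whose gradients tend to zero uniformly.

(iii) Choose smooth cutoffs $\zeta_1,\zeta_2$ with disjoint supports, $\zeta_i=1$ near $K_i$ and $|\nabla\zeta_i|\le L$. If $f$ is admissible for $K_1\cup K_2$, then $\zeta_if$ is admissible for $K_i$. Hence $\sigma_\eps(K_1)+\sigma_\eps(K_2)\le\sigma_{\eps'}(K_1\cup K_2)$, where $1/\eps'=L+1/\eps$.

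(iv) Fix $\eta>0$. Up to an $\Hn$-null set, $A$ is a countable disjoint union of compact pieces of rotated graphs of $\eta$-Lipschitz functions $g:\R^{n-1}\to\R$. By (i), (iii) and subadditivity, $\sigma(A)$ is the sum of the values of $\sigma$ on the pieces. Let $K$ be a piece and $K'\subset\R^{n-1}$ its projection. Integration along vertical lines in (ii) gives $\sigma(K)\ge2|K'|$. Testing with $\{x'\in U,\ |x_n-g(x')|<\tau\}$, where $U\supset K'$ is smooth and $\tau\to0$, gives $\sigma(K)\le2\sqrt{1+\eta^2}\,|K'|$. The number $2\Hn(K)$ obeys the same two bounds. Sum over the pieces and let $\eta\to0$.
\end{proof}

\section{Proof of Main Results}

\subsection{The exact formula}

\begin{proposition}\label{comp}
For every Borel set $A$ we have $\beta_n\Hn(A)\le\sigma(A)\le\kappa_n\Hn(A)$.
\end{proposition}

\begin{proof}
The upper bound is Lemma \ref{sigma}(i). For the lower bound, (F4) lets us assume that $A$ is compact and has finite measure. Fix $\eta>0$. By (F4) and Egorov's theorem, there are $\delta>0$ and a compact set $K\subset A$ with $\Hn(A\setminus K)<\eta$ such that $\Hn(S)\le(1+\eta)h(S)$ for all $S\subset K$ with $\diam S<\delta$. Choose finitely many disjoint compact sets $K_i\subset K$ of diameter less than $\delta$ with $\sum\Hn(K_i)\ge\Hn(A)-2\eta$.

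The measures $\mu_i=(1+\eta)^{-1}\Hn|_{K_i}$ satisfy $\Theta(\mu_i)\le1$. By the definition of $\beta_n$ and Lemma \ref{sigma}(ii), $\sigma(K_i)\ge\beta_n\mu_i(K_i)$. Now add these inequalities, using Lemma \ref{sigma}(iii), and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Write $\Gamma=\Gamma_\Omega$, and note that $\Gamma=\Omega^1\setminus\inte\Omega$.

\emph{Step 1: cutoff functions.} Let $u_j$ be the mollification of $\chi_\Omega$ at scale $1/j$ by a radial kernel. Then $u_j\to1$ on $\Omega^1$ and $u_j\to1/2$ on $\partial^*\Omega$. The functions $p_j(t)=P(\{u_j>t\})$ satisfy $\liminf_jp_j(t)\ge P(\Omega)$ for $0<t<1$, and $\int_0^1p_j\le P(\Omega)$. Dominated convergence gives $(P(\Omega)-p_j)_+\to0$ in $L^1(0,1)$, and therefore
\begin{equation}\label{pj}
p_j\to P(\Omega)\quad\text{in }L^1(0,1).
\end{equation}
Fix a smooth nondecreasing function $\psi$ with $\psi=0$ on $[0,2/3]$ and $\psi=1$ on $[3/4,1]$. Put $\varphi_j=\psi(u_j)$ and $O_j=\{u_j>3/4\}$. Then $\varphi_j=1$ on the open set $O_j$, $\varphi_j\to\chi_\Omega$ in $L^1$, and $\int\varphi_j\,d|D\chi_\Omega|\to0$. By \eqref{pj}, $\int|\nabla\varphi_j|=\int_0^1\psi'p_j\to P(\Omega)$. On the other hand,
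\[
P(\Omega)\le\liminf_j|D(\varphi_j\chi_\Omega)|(\R^n)=\liminf_j\int_\Omega|\nabla\varphi_j| .
\]
It follows that
\begin{equation}\label{cut}
\int_{\R^n\setminus\Omega}\big(\varphi_j+|\nabla\varphi_j|\big)\,dx+\int\varphi_j\,d|D\chi_\Omega|\to0 .
\end{equation}

\emph{Step 2: the upper bound.} We may assume $\sigma(\Gamma)<\infty$. By \eqref{pj}, there are $t_j\in(3/4,7/8)$ such that the compact sets $K_j=\{u_j\ge t_j\}\subset O_j$ satisfy $P(K_j)\to P(\Omega)$. Also $K_j\to\Omega$ in $L^1$.

By \eqref{cut} and the coarea formula, $\varphi_j\chi_{\R^n\setminus\Omega}$ has a superlevel set $F_j$, at a height in $(0,1)$, with $P(F_j)\to0$. Inside $O_j$ this set coincides with the complement of $\Omega$. Hence $\Hn$-a.e.\ point of $K_j\setminus\Omega^1$ lies in $F_j^{1/2}\cup F_j^1$. By (F2), $K_j\setminus\Omega^1$ is contained in a union $U_j$ of open balls with $P(U_j)+|U_j|\to0$.

Choose open sets $G_j\supset\Gamma$ with $P(G_j)+j|G_j|\le\sigma(\Gamma)+1/j$. The sets $K_j\setminus(U_j\cup G_j)$ are compact subsets of $\Omega^1\setminus\Gamma=\inte\Omega$. They converge to $\Omega$ in $L^1$, and their perimeters are at most $P(\Omega)+\sigma(\Gamma)+o(1)$. Smoothing them by (F1) gives $\Pin(\Omega)\le P(\Omega)+\sigma(\Gamma)$.

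\emph{Step 3: the lower bound.} Let $E_k\Subset\Omega$ converge to $\Omega$ in $L^1$. We may assume $P(E_k)\to L<\infty$. The Borel sets $\Gamma_J=\Gamma\cap\bigcap_{j\ge J}O_j$ increase to $\Gamma$. Let $K\subset\Gamma_J$ be compact and let $j\ge J$. Since $K\cap\overline{E_k}=\emptyset$, the function $\varphi_j(1-\chi_{E_k})$ equals $1$ near $K$. By Lemma \ref{sigma}(ii),
\[
\sigma_\eps(K)\le\int_{\R^n\setminus E_k}\big(|\nabla\varphi_j|+\eps^{-1}\varphi_j\big)\,dx+P(E_k)-\int(1-\varphi_j)\,d|D\chi_{E_k}| .
\]
Let $k\to\infty$, using lower semicontinuity for the last integral. Then let $j\to\infty$, using \eqref{cut}, and finally let $\eps\to0$. We obtain $\sigma(K)\le L-P(\Omega)$.

By Proposition \ref{comp} and (F4), $\Hn(\Gamma)\le(L-P(\Omega))/\beta_n<\infty$. So we can choose $J$ and $K$ with $\Hn(\Gamma\setminus K)$ arbitrarily small. Since $\sigma(\Gamma)\le\sigma(K)+\kappa_n\Hn(\Gamma\setminus K)$, we conclude that $\sigma(\Gamma)\le L-P(\Omega)$.

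The rectifiable case follows from Lemma \ref{sigma}(iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{ext}]
Take $r<R$ with $\overline\Omega\subset B_r$, and let $\Omega'=B_R\setminus\Omega$. Then $\Gamma_{\Omega'}=\partial\Omega\cap\Omega^0$ and $P(\Omega')=P(B_R)+P(\Omega)$. Given $E_k\Supset\Omega$, apply Theorem \ref{A} to $B_{R-1/k}\setminus E_k\Subset\Omega'$. This gives the lower bound.

Conversely, suppose $\Pin(\Omega')<\infty$ and let $F_k\Subset\Omega'$ be an optimal sequence. After adjusting $r$ and passing to a subsequence, $\Hn(\partial B_r\setminus F_k)\to0$. The open sets $B_r\setminus\overline{F_k}$ contain $\overline\Omega$, converge to $\Omega$, and have perimeter at most $P(F_k;B_r)+o(1)$. Also $\liminf_kP(F_k;\R^n\setminus\overline{B_r})\ge P(B_R)$. Theorem \ref{A} and (F1) give the upper bound.
\end{proof}

\subsection{The optimal constants}
Call a measure \emph{diffuse} if it is a probability measure with bounded density and compact support. For such $\mu$, let $N(\mu)$ be the least constant such that $\mu(F)\le N(\mu)P(F)$ for all bounded sets $F$ of finite perimeter.

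Let $\mu$ and $\nu$ be diffuse, and let $G\supset\spt\mu$ be a smooth set. Consider the open cubes $Q$ of a grid of side $\ell$ for which $\nu(Q)>0$, and let $x_Q$ be their centres. Define
\[
S_Q(x)=x_Q+\nu(Q)^{\frac1{n-1}}x,\qquad \mu_Q=\nu(Q)\,(S_Q)_\#\mu,\qquad
\nu^\ell=\sum_Q\mu_Q,\qquad G^\ell=\bigcup_QS_Q(G).
\]
In this subsection, constants $C$ may depend on $n,\mu,\nu$ and $G$, but not on $\ell$. Since $\nu(Q)\le C\ell^n$, we have $S_Q(\overline G)\subset B_{\ell/4}(x_Q)$ for small $\ell$. Then $\nu^\ell$ is diffuse, $\spt\nu^\ell\subset G^\ell$ and $\nu^\ell(Q)=\nu(Q)$. By scaling, $\Theta(\mu_Q)=\Theta(\mu)$, $\mu_Q(F)\le N(\mu)P(F)$, and
\begin{equation}\label{scal}
P(G^\ell)=P(G),\qquad\sum_Qh(S_Q(G))=h(G),\qquad|G^\ell|\le C\ell^{\frac n{n-1}}.
\end{equation}

\begin{lemma}\label{step}
We have
\[
\limsup_{\ell\to0}\Theta(\nu^\ell)\le\max\{\Theta(\mu),\Theta(\nu)\},\qquad
\limsup_{\ell\to0}N(\nu^\ell)\le\max\{N(\mu),N(\nu)\}.
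\]
\end{lemma}

\begin{proof}
Let $A\subset\spt\nu^\ell$ be compact, with diameter $d$. If $A$ meets only one cube, then $\nu^\ell(A)\le\Theta(\mu)h(A)$. Otherwise $d\ge\ell/2$. The union $A'$ of the cubes meeting $A$ has diameter at most $d+2\sqrt n\,\ell$, and $\nu^\ell(A)\le\nu(A')$. If $d\le\sqrt\ell$, then $\nu(A')\le Cd^n\le C\sqrt\ell\,h(A)$. If $d>\sqrt\ell$, then $\nu(A')\le\Theta(\nu)(1+2\sqrt{n\ell})^{n-1}h(A)$. This proves the first inequality.

For the second, fix $\eta>0$ and a bounded set $F$ of finite perimeter. Put $p_Q=P(F;Q)$. We sort the cubes into three classes.

If $|F\cap Q|\ge\ell^n/2$, then $|Q\setminus F|\le C\ell p_Q$, and so
\[
\nu^\ell(F\cap Q)\le\nu(Q)\le\nu(F\cap Q)+C\ell p_Q .
\]
If $|F\cap Q|<\ell^n/2$ and $\nu(Q)\le\eta p_Q$, then $\nu^\ell(F\cap Q)\le\eta p_Q$.

Let $\mathcal B$ be the class of the remaining cubes. For $Q\in\mathcal B$ we have $p_Q\le C\ell^n/\eta$, and hence
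\[
|F\cap Q|\le Cp_Q^{\frac n{n-1}}\le C\ell\,(\ell/\eta)^{\frac1{n-1}}p_Q .
\]
Suppose $\ell$ is small, depending on $\eta$ but not on $F$. By Fubini's theorem there is a ball $B_Q$, centred at $x_Q$ and with radius in $(\ell/4,\ell/2)$, such that $\Hn(F^1\cap\partial B_Q)\le\eta p_Q$ and $\Hn(\partial^*F\cap\partial B_Q)=0$. The set $F'=F\setminus\bigcup_{Q\in\mathcal B}B_Q$ then satisfies
\[
P(F')+\sum_{Q\in\mathcal B}P(F\cap B_Q)\le(1+2\eta)P(F).
\]
Adding the contributions of the three classes, we get
\begin{align*}
\nu^\ell(F)&\le\nu(F')+\sum_{Q\in\mathcal B}\mu_Q(F\cap B_Q)+(C\ell+\eta)P(F)\\
&\le\big[(1+2\eta)\max\{N(\mu),N(\nu)\}+C\ell+\eta\big]P(F).
\end{align*}
Let $\ell\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The inequalities \eqref{two} follow from Theorem \ref{A} and Proposition \ref{comp}. It remains to construct the examples.

Suppose we are given diffuse measures $\mu_k$ and smooth sets $G_k\supset\spt\mu_k$. Start with $\nu_1=\mu_1$ and $U_1=G_1$. Define $\nu_{k+1}=\nu^\ell$ and $U_{k+1}=G^\ell$ by the construction above, applied to $\nu=\nu_k$, $\mu=\mu_{k+1}$ and $G=G_{k+1}$. Take $\ell<1/k$ so small that $\overline{U_{k+1}}\subset U_k$ and $|U_{k+1}|<1/k$. By Lemma \ref{step}, if $\Theta(\mu_k)<1$ for all $k$, we can also keep $\Theta(\nu_k)<1$ for all $k$. The same holds for $N$.

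The set $K=\bigcap_kU_k$ is compact, and \eqref{scal} gives
\begin{equation}\label{limK}
\sigma(K)\le\liminf_kP(G_k),\qquad\Hn(K)\le\liminf_kh(G_k).
\end{equation}
Every open neighbourhood of $K$ contains $\spt\nu_k$ for large $k$.

\emph{The lower endpoint.} We can choose the data with $\Theta(\mu_k)<1$ and $P(G_k)\to\beta_n$. Indeed, take an almost minimizing pair $(\mu,G)$ in the definition of $\beta_n$. Restrict $\mu$ to a large compact subset of $G$ and mollify it; neither operation increases $\Theta$. Replace $G$ by a smooth set using (F1), and multiply $\mu$ by a factor slightly less than $1$. Finally normalize the mass to $1$ by a dilation $x\mapsto sx$, multiplying masses by $s^{n-1}$.

If bounded open sets $A_i$ cover $K$, then $1\le\sum\nu_k(A_i)\le\sum h(A_i)$ for large $k$. Thus $\Hn(K)\ge1$, while $\sigma(K)\le\beta_n$ by \eqref{limK}. Proposition \ref{comp} forces $\Hn(K)=1$ and $\sigma(K)=\beta_n$.

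\emph{The upper endpoint.} Let $\mu_k$ be normalized Lebesgue measure on a ball $B$ of perimeter $1+1/k$, and let $G_k$ be the concentric ball of perimeter $1+2/k$. By the isoperimetric inequality,
\[
\mu_k(F)\le\min\{1,|F|/|B|\}\le(|F|/|B|)^{\frac{n-1}n}\le P(F)/P(B).
\]
So $N(\mu_k)<1$. Every bounded open $G\supset K$ satisfies $1=\nu_k(G)\le P(G)$ for large $k$, and hence $\sigma(K)\ge1$ by Lemma \ref{sigma}(ii). By \eqref{limK}, $\Hn(K)\le1/\kappa_n$. Proposition \ref{comp} forces $\Hn(K)=1/\kappa_n$ and $\sigma(K)=1$.

Both $\sigma$ and $\Hn$ are translation invariant and homogeneous of degree $n-1$. By Lemma \ref{sigma}(iii), disjoint unions of dilated copies of the two sets give every intermediate ratio $\sigma(K)/\Hn(K)=\theta$. For a ball $B_R\supset K$, the open set $\Omega=B_R\setminus K$ has $\Gamma_\Omega=K$, and Theorem \ref{A} completes the proof.
\end{proof}

\subsection{The dimension-free trace inequality}

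\begin{proof}[Proof of Theorem \ref{D}]
By mollifying $|f|$, we may assume $f\ge0$. Put $I=\int|\nabla f|$ and fix $T\ge1$. Let $u$ be the solution in (F6) with $u(\cdot,0)=Tf$. Let $M_t\subset\R^{n+1}$ be the graph of $u(\cdot,t)$, and let $R_t$ be the open region below it. The upward unit normal of $M_t$ is denoted by $\mathbf n$. The area element is $W\,dy$, and $M_t$ moves with normal velocity $H\mathbf n$, its mean curvature vector.

\emph{Step 1: the loss of area.} We claim that for all $t>0$,
\begin{equation}\label{energy}
\int_{\R^n}\big(W(y,t)-1\big)\,dy+\int_0^t\!\!\int_{M_s}H^2\,d\mathscr H^n\,ds\le TI .
\end{equation}
Let $\xi(y)=e^{-\delta\sqrt{1+|y|^2}}$ with $0<\delta<1$. We have $|\nabla\xi|\le\delta\xi$ and $|\nabla u|^2/W\le2(W-1)$. Integration by parts and Young's inequality give
\[
\frac d{dt}\int\xi(W-1)=-\int\xi H^2W-\int H\,\nabla u\cdot\nabla\xi
\le-(1-\delta)\int\xi H^2W+\delta\int\xi(W-1).
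\]
At time $0$ we have $W-1\le T|\nabla f|$. Multiply by $e^{-\delta t}$, integrate in time, and let $\delta\to0$. This proves \eqref{energy}.

\emph{Step 2: a forward Gaussian identity.} For $X,Y\in\R^{n+1}$ put
\begin{gather*}
\rho_X(Y,t)=(4\pi t)^{-n/2}e^{-|Y-X|^2/4t},\\
\Phi_X(t)=\int_{M_t}\rho_X\,d\mathscr H^n,\qquad
\mathcal D(X)=\int_0^T\!\!\int_{M_t}H^2\rho_X\,d\mathscr H^n\,dt .
\end{gather*}
With $Z=Y-X$, direct differentiation gives
\[
\partial_t\rho_X=\Big(\frac{|Z|^2}{4t^2}-\frac n{2t}\Big)\rho_X,\qquad
\dv_{M_t}\nabla\rho_X=\Big(\frac{|Z|^2-(Z\cdot\mathbf n)^2}{4t^2}-\frac n{2t}\Big)\rho_X .
\]
The divergence theorem on $M_t$ gives $\int_{M_t}H\mathbf n\cdot\nabla\rho_X=-\int_{M_t}\dv_{M_t}\nabla\rho_X$. There are no terms at infinity, by (F6) and the decay of $\rho_X$. Therefore
\[
\Phi_X'(t)=\int_{M_t}\big(\partial_t\rho_X+H\mathbf n\cdot\nabla\rho_X-H^2\rho_X\big)
=\int_{M_t}\Big(\frac{(Z\cdot\mathbf n)^2}{4t^2}-H^2\Big)\rho_X .
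\]
Dropping the nonnegative term, we obtain
\begin{equation}\label{mono}
\Phi_X(t)\le\Phi_X(T)+\mathcal D(X)\qquad\text{for }0<t\le T .
\end{equation}

\emph{Step 3: the bisection time.} The function $(4\pi t)^{-1/2}\rho_X(\cdot,t)$ is a Gaussian probability density on $\R^{n+1}$. Let $V_X(t)$ be its integral over $R_t$. We claim that
\begin{equation}\label{point}
1\le\mathcal D(X)+\Phi_X(T)+2V_X(T)\qquad\text{for every }X\in R_0 .
\end{equation}
This is clear if $V_X(T)\ge1/2$. Otherwise, note that $V_X$ is continuous and that $V_X(t)\to1$ as $t\to0$. So $V_X(t)=1/2$ for some $t\in(0,T)$. The integral of $\rho_X(\cdot,t)$ over a hyperplane through $X$ equals $1$. Hence (F5) gives $\Phi_X(t)\ge1$, and \eqref{point} follows from \eqref{mono}.

\emph{Step 4: the terms at time $T$.} Write $X=(x,z)\in\R^n\times\R$, and let $g(y)=(4\pi T)^{-n/2}e^{-|y-x|^2/4T}$. Then $\int g=1$, and $g\le1/T$ because $n\ge2$. By \eqref{energy}, $\int gW(\cdot,t)\le1+I$ for every $t$. Consequently
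\[
\int_\R\Phi_{(x,z)}(T)\,dz=\sqrt{4\pi T}\int gW(\cdot,T)\le\sqrt{4\pi T}\,(1+I).
\]
Next, $u_t=WH$, the Cauchy--Schwarz inequality and \eqref{energy} give
\begin{align*}
\int g\,|u(\cdot,T)|&\le T\int gf+\Big(\int_0^T\!\!\int gH^2W\Big)^{1/2}\Big(\int_0^T\!\!\int gW\Big)^{1/2}\\
&\le\int f+\sqrt T\,(1+I).
\end{align*}
If $\zeta$ is a centred real Gaussian variable of variance $2T$, then
\[
\int_0^\infty V_{(x,z)}(T)\,dz=\int g(y)\,\mathbb E\big(u(y,T)-\zeta\big)_+\,dy\le\int g\,|u(\cdot,T)|+\sqrt{2T}.
\]
Altogether, there is a constant $C_f$, independent of $x$ and $T$, such that
\begin{equation}\label{err}
\int_0^\infty\big(\Phi_{(x,z)}(T)+2V_{(x,z)}(T)\big)\,dz\le C_f\sqrt T .
\end{equation}

\emph{Step 5: integration against $\mu$.} For $Y=(y,y_{n+1})$ and $t>0$,
\[
\int_{\R^n}\!\int_\R\rho_{(x,z)}(Y,t)\,dz\,d\mu(x)=(4\pi t)^{-\frac{n-1}2}\int e^{-|x-y|^2/4t}\,d\mu(x)\le\lambda(\mu).
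\]
By Tonelli's theorem and \eqref{energy}, $\iint\mathcal D(x,z)\,dz\,d\mu(x)\le\lambda(\mu)TI$. Now integrate \eqref{point} over $\{(x,z):0<z<Tf(x)\}$ with respect to $dz\,d\mu(x)$, and use \eqref{err}:
\[
T\int f\,d\mu\le\lambda(\mu)\,TI+C_f\sqrt T\,\mu(\spt f).
\]
Dividing by $T$ and letting $T\to\infty$ proves \eqref{ent}.

Finally, suppose that $\mu(B_r(y))\le\omega_{n-1}r^{n-1}$ for all balls. Then
\[
\int e^{-|x-y|^2/4t}\,d\mu(x)=\int_0^\infty\mu(B_r(y))\,\frac r{2t}\,e^{-r^2/4t}\,dr
\le\int_{\R^{n-1}}e^{-|x'|^2/4t}\,dx'=(4\pi t)^{\frac{n-1}2}.
\]
Thus $\lambda(\mu)\le1$, and \eqref{MZ} holds with constant $1$.
\end{proof}

\subsection{The size of $\beta_n$}

\begin{proof}[Proof of Theorem \ref{C}]
\emph{Step 1: $\beta_n\ge1$.} Let $\Theta(\mu)\le1$, and let $G$ be bounded and open. Then $\mu(B_r(x))\le\omega_{n-1}r^{n-1}$ for all balls. Apply Theorem \ref{D} to mollifications of $\chi_G$, which converge to $1$ everywhere in $G$. Fatou's lemma gives $\mu(G)\le P(G)$.

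\emph{Step 2: $\beta_2=2$.} In the plane $h(A)=\diam A$. Each component of a smooth set has perimeter at least twice its diameter. So $P(G)\ge2\mu(G)$ when $G$ is smooth and $\Theta(\mu)\le1$. By (F1) and inner regularity, the same holds for every bounded open $G$. Length measure on a segment, with thin neighbourhoods $G$, shows that $2$ cannot be improved.

\emph{Step 3: $\beta_n<2$ for $n\ge3$.} Put $m=n-1\ge2$, and fix $s>0$ with $(1+2s)^{m-1}<8/5$. Let
\[
U=\{x\in\R^m:\ x_1\ge0,\ |x|\le1+2s\}.
\]
Let $\zeta:\R^m\to[0,1]$ be Lipschitz, equal to $1$ on $B_{1+s}$ and to $0$ outside $B_{1+2s}$. For $0<\eta<1/2$ define
\begin{gather*}
\phi(t)=\min\{\sqrt t,\ t/\sqrt\eta\},\qquad b(x)=\zeta(x)\phi(x_1)\quad(x\in U),\\
Z=\{|x|<1,\ x_1>\eta\},\qquad a(x)=\frac{\chi_Z(x)}{5x_1}-\frac1s\quad(x\in\R^m),
\end{gather*}
where the first term of $a$ is zero outside $Z$. The function $\phi$ is a truncation of the extremal profile in Hardy's inequality. It is concave with $\phi(0)=0$, hence subadditive, and $\phi\phi'\le1$. As $\eta\to0$,
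\[
\int_Ua=\frac{\omega_{m-1}}5\log\frac1\eta+O(1),\qquad
\frac12\int_U|\nabla b|^2\le\frac{(1+2s)^{m-1}\omega_{m-1}}8\log\frac1\eta+O(1).
\]
We fix $\eta$ so small that $\int_Ua>\frac12\int_U|\nabla b|^2$. From now on $a$ is a fixed bounded function.

For small $\alpha>0$ define a positive measure on $\R^m\times\R$ by
\[
\mu_\alpha(A)=\frac12\sum_\pm\int_{A_\pm}(1+\alpha^2a)\,dx,\qquad
A_\pm=\{x\in U:\ (x,\pm\alpha b(x))\in A\}.
\]
It is supported in the lens $\{(x,z):x\in U,\ |z|\le\alpha b(x)\}$. Since $b=0$ on $\partial U$, this lens has bounded open neighbourhoods with perimeter arbitrarily close to
\[
2\int_U\sqrt{1+\alpha^2|\nabla b|^2}\le2|U|+\alpha^2\int_U|\nabla b|^2<2\mu_\alpha(\R^n).
\]
It therefore suffices to prove that $\Theta(\mu_\alpha)\le1$ for small $\alpha$.

Suppose not. Along a sequence $\alpha\to0$ there are compact sets $A\subset\spt\mu_\alpha$, of diameter $2r>0$, with $\mu_\alpha(A)>\omega_mr^m$. Both $A$ and $r$ depend on $\alpha$. By (F3), $|A_\pm|\le\omega_mr^m$, and so $|A_\pm|=(1-o(1))\omega_mr^m$.

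Translate $A_+\cup A_-$ to a bounded region after dilating it by $1/r$, and pass to Hausdorff limits of $A_\pm$ along a subsequence. Each limit has measure at least $\omega_m$, and their union has diameter at most $2$. By (F3), they are the same unit ball. Hence there are balls $B=B_r(c)$ at Hausdorff distance $o(r)$ from both $A_\pm$, and $|A_\pm\Delta B|=o(r^m)$. As $A_\pm\subset\{x_1\ge0\}$, we can move $c$ by $o(r)$ so that $c_1\ge r$.

By symmetry, the mean of $1/x_1$ over $B$ equals the mean of $c_1/(c_1^2-(x_1-c_1)^2)$. It is therefore at most
\[
\frac1{c_1}\cdot\frac{\int_{-1}^1(1-t^2)^{(m-3)/2}\,dt}{\int_{-1}^1(1-t^2)^{(m-1)/2}\,dt}=\frac m{(m-1)c_1}\le\frac2{c_1}.
\]
Since $a$ is bounded, it follows that
\begin{equation}\label{inta}
\int_{A_\pm}a\le\omega_mr^m\Big(\frac2{5c_1}-\frac1s+o(1)\Big).
\end{equation}
At least one of these two integrals is positive, because $\mu_\alpha(A)>\omega_mr^m$. So $A_+\cup A_-$ meets $Z$. Also $2r<s$ for small $\alpha$, since otherwise $2/(5c_1)\le4/(5s)$ and the right side of \eqref{inta} is negative. Hence $\zeta=1$ on $A_\pm$, and $2c_1\ge c_1+r\ge(1-o(1))\eta$.

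Choose $x\in A_+$ and $y\in A_-$ maximizing $d=|x-y|$. Then $d=(2-o(1))r$, which forces $x+y=2c+o(r)$. Therefore
\[
b(x)+b(y)\ge\phi(x_1+y_1)\ge(1-o(1))\sqrt{2c_1}.
\]
The points $(x,\alpha b(x))$ and $(y,-\alpha b(y))$ lie in $A$, so $d^2+\alpha^2(b(x)+b(y))^2\le4r^2$. Using $c_1\ge r$, we get
\[
d\le2r(1-\tau),\qquad\text{where }\tau=(1-o(1))\frac{\alpha^2}{4c_1}\to0 .
\]
Write $|A_\pm|=\omega_mr_\pm^m$. Since $A_+-A_-\subset\overline{B_d}$, the Brunn--Minkowski inequality gives $r_++r_-\le2r(1-\tau)$. We also know that $r_\pm\le r$. By convexity of $t^m$,
\[
\tfrac12(r_+^m+r_-^m)\le\tfrac12r^m\big(1+(1-2\tau)^m\big)=r^m\big(1-(1-o(1))m\tau\big).
\]
Together with \eqref{inta}, this yields
\[
\frac{\mu_\alpha(A)}{\omega_mr^m}\le1-\frac{\alpha^2}{c_1}\Big(\frac m4-\frac25-o(1)\Big)<1
\]
for small $\alpha$, because $m\ge2$. This is a contradiction.

\emph{Step 4: $\beta_n\le1+Cn^{-1/3}$.} By Steps 2 and 3 we may assume that $n$ is large. Now put $m=n-5$ and $w=n^{-2/3}$, and write $\R^n=\R^{m+1}\times\R^4$. Let $\mu$ be the restriction of $\Hn$ to $\Sigma=S^m\times\overline{B^4_w}$. The cylinder $G=B_1^{m+1}\times B_w^4$ satisfies
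\begin{equation}\label{cyl}
P(G)=\Big(1+\frac4{(m+1)w}\Big)\mu(\Sigma),
\end{equation}
and $\Sigma\subset(1+\delta)G$ for every $\delta>0$.

Let $A\subset\Sigma$ be compact with diameter $2r>0$. Let $A'\subset S^m$ be its projection, and fix $x_0\in A'$. Then $x\cdot x_0\ge1-2r^2$ on $A'$. If $r\le1/2$, orthogonal projection along $x_0$ is injective on $A$ and on $A'$, with Jacobian at least $1-2r^2$. By (F3),
\begin{equation}\label{small}
\mu(A)\le\frac{h(A)}{1-2r^2},\qquad\mathscr H^m(A')\le2\omega_mr^m\qquad(r\le1/2).
\end{equation}
For every $r$, the set $A'$ lies on the boundary of its convex hull, and it is $\mathscr H^m$-null if that hull has empty interior. So (F3) also gives
\begin{equation}\label{large}
\mathscr H^m(A')\le\kappa_{m+1}\omega_mr^m\le C\sqrt n\,\omega_mr^m .
\end{equation}
Finally, $\mu(A)\le\omega_4w^4\mathscr H^m(A')$ and $\omega_4\omega_m/\omega_{m+4}=(m+2)(m+4)/8\le n^2/8$. Hence
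\begin{equation}\label{ratio}
\frac{\mu(A)}{h(A)}\le\frac{n^{-2/3}}{8r^4}\cdot\frac{\mathscr H^m(A')}{\omega_mr^m}.
\end{equation}

If $r\le n^{-1/6}$, then $\mu(A)/h(A)\le(1-2n^{-1/3})^{-1}$ by \eqref{small}. If $n^{-1/6}\le r\le1/2$, the ratio is at most $1/4$, by \eqref{small} and \eqref{ratio}. If $r>1/2$, it is at most $Cn^{-1/6}<1$, by \eqref{large} and \eqref{ratio}. Thus $\Theta(\mu)\le(1-2n^{-1/3})^{-1}$. With \eqref{cyl}, we conclude that
\[
\beta_n\le\Big(1+\frac{4n^{2/3}}{n-4}\Big)\big(1-2n^{-1/3}\big)^{-1}\le1+Cn^{-1/3}.
\]

The last assertion of the theorem now follows from Theorem \ref{B}.
\end{proof}

\end{document}
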